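\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step \textup{(#1)}.}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}

\title[Tropical Matsusaka--Ran criteria in arbitrary dimension]{Tropical Matsusaka--Ran Criteria for Cycles of Arbitrary Dimension}
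\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji's tropical Matsusaka and Matsusaka--Ran criteria concern connected tropical curves of minimal class. We extend them to effective tropical cycles of every dimension, with no connectedness hypothesis. Such a cycle has minimal class exactly when all its weights are one and its top homology lattice maps isometrically onto the homology of the ambient variety in the same degree.

We also classify the surfaces of minimal class on tropical abelian fourfolds, and show that they occur only on Jacobians. This proves the tropical form of Debarre's minimal class conjecture in dimension at most four. In dimension five we construct non-Jacobians that contain a surface of minimal class. For cubical cycles we prove that surfaces on fivefolds are the only exception.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
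\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g$. A $d$-cycle on $A$ has \emph{minimal class} if it is homologous to $\Theta^{g-d}/(g-d)!$. The subvariety $W_d$ of a Jacobian has this class by the Poincar\'e formula. Matsusaka \cite{Mat59} showed that a curve of minimal class forces $A$ to be a Jacobian. Ran \cite{Ran81} replaced the class by a degree condition, and also characterized four-dimensional Jacobians by their surfaces of minimal class. Debarre \cite{Deb95} conjectured that for $1\le d\le g-2$ the only indecomposable examples are $\pm W_d$ and, for $(g,d)=(5,2)$, the Fano surfaces of cubic threefolds.

Gross--Shokrieh \cite[Thm.~A]{GS23} proved the tropical Poincar\'e formula for every $d$. Answering a question of Brannetti--Melo--Viviani \cite[Sec.~7]{BMV11}, Ji obtained the converse for $d=1$.

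\smallskip
\noindent\textbf{Theorem} (\cite[Thm.~1]{Ji26})\textbf{.}
For an effective tropical $1$-cycle $C$ with connected support on a polarized tropical abelian variety $(X,\Theta)$ of dimension $g\ge2$, three conditions are equivalent: $C$ is spanning of degree $g$; the polarization is principal and $C$ has minimal class; $C$ is the image of a smooth tropical curve $\Gamma$ under a map inducing $(\Jac(\Gamma),\Theta_\Gamma)\cong(X,\Theta)$.
\smallskip

We know of no earlier converse for $2\le d\le g-2$. The statement one would like is the following tropical form of Debarre's conjecture.

\begin{conjecture}
Suppose that a principally polarized tropical abelian variety of dimension $g$ contains an effective $d$-cycle of minimal class, where $1\le d\le g-2$ and $(g,d)\ne(5,2)$. Then it is a tropical Jacobian variety.
\end{conjecture}

A tropical cycle need not be the tropicalization of an algebraic one, so the classical results do not imply any case of this statement directly.

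\subsection{Our contribution}
The first result extends Ji's equivalence to all $d$. We call a $d$-cycle $Z$ \emph{spanning} if the tangent $d$-vectors of its facets span the $d$-th exterior power of the tangent space of $X$. The lattice $H_d(|Z|,\Z)$ carries a form $Q_Z$, defined in \eqref{eq:QZ}, which for $d=1$ is the edge length pairing.

\begin{maintheorem}[=Theorem~\ref{thm:main}]\label{A}
Let $(X,\Theta)$ be a polarized tropical abelian variety of dimension $g$, let $1\le d\le g-1$, and let $Z$ be any effective tropical $d$-cycle on $X$. The following conditions are equivalent.
\begin{enumerate}
\item $Z$ is spanning, and $(\Theta^d\cdot Z)_X=g!/(g-d)!$.
\item $\Theta$ is principal, and $(g-d)!\,Z\equiv_{\hom}[\Theta]^{g-d}$.
\item All weights of $Z$ equal $1$, and the inclusion of $|Z|$ induces an isomorphism of Euclidean lattices
\[
\bigl(H_d(|Z|,\Z),Q_Z\bigr)\cong\bigl(H_d(X,\Z),\ext dQ_\Theta\bigr).
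\]
\end{enumerate}
If they hold, then $H^d(X,\Z)\to H^d(|Z|,\Z)$ is also an isomorphism.
\end{maintheorem}

For $d=1$, condition (iii) says that $X$ is the Jacobian of $|Z|$. Thus Theorem~\ref{A} contains Ji's theorem and removes its connectedness hypothesis. The proof is different from Ji's. It rests on Lemma~\ref{lem:normal}: the real subtorus orthogonal to a facet, translated to a general point of that facet, meets $|Z|$ nowhere else. The same argument treats cycles that are not spanning; see Proposition~\ref{prop:rank}.

The second result is the tropical counterpart of Ran's theorem on fourfolds. We write $\star$ for the Pontryagin product.

\begin{maintheorem}[=Theorem~\ref{thm:ran}]\label{B}
Let $g=4$ and $d=2$. Then $Z$ satisfies the conditions of Theorem~\ref{A} if and only if $\Theta$ is principal and $2Z=C\star C$ for an effective $1$-cycle $C$ of minimal class. In this case $(X,\Theta)$ is a tropical Jacobian variety. In particular, the Conjecture holds for $g\le4$.
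\end{maintheorem}

The third result concerns \emph{cubical} cycles (Definition~\ref{def:cubical}), which are assembled from parallelepipeds in the same way as the tropical $W_d$. Its first part shows that condition (iii) cannot in general be strengthened to say that $X$ is a Jacobian.

\begin{maintheorem}[=Theorems~\ref{thm:fano} and~\ref{thm:cubical}]\label{C}
\leavevmode
\begin{enumerate}
\item There is a ten-parameter family of principally polarized tropical abelian fivefolds that contain a cubical surface of minimal class and are not tropical Jacobian varieties.
\item The Conjecture holds for cubical cycles, for all $g$ and $d$.
\end{enumerate}
\end{maintheorem}

We do not prove the Conjecture for arbitrary cycles when $g\ge5$ and $d\ge2$.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} translates cycle classes into linear algebra. Sections~\ref{sec:main}, \ref{sec:ran} and~\ref{sec:cubical} prove Theorems~\ref{A}, \ref{B} and~\ref{C}, respectively.

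\subsection{Notations and conventions}
For a lattice $\Lambda$ in a Euclidean space $V$, we regard the dual lattice $\Lambda^*$ as a subset of $V$. The inner product extends to $\ext dV$, where $\ext d\Lambda^*$ is dual to $\ext d\Lambda$. We identify $\omega\otimes\omega'$ with the operator $\alpha\mapsto\ip{\alpha,\omega'}\omega$. A \emph{general} point of a polyhedron is one outside a finite union of polyhedra of smaller dimension.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite{GS23} and \cite[Sec.~2]{Ji26}.

\subsection{Polarizations}
An integral torus is a real torus $X=V/\Lambda$ with a second lattice $N\subset V$ of integral tangent vectors. A polarization $\Theta$ gives an inner product $Q_\Theta=\ip{\cdot,\cdot}$ on $V$ for which $N\subseteq\Lambda^*$. It is principal if $N=\Lambda^*$. Thus a principally polarized tropical abelian variety is determined by the Euclidean lattice $\Lambda$. The Jacobian of a metric graph $\Gamma$ with edge lengths $\ell_e$ corresponds to $H_1(\Gamma,\Z)$ with the form $\sum_e\ell_e\gamma_e\gamma'_e$; see \cite{MZ08}. We identify $H_d(X,\Z)=\ext d\Lambda$ and $H^d(X,\Z)=\ext d\Lambda^*$.

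\subsection{Tropical cycles and their classes}
Let $Z$ be an effective tropical $d$-cycle, where $1\le d\le g$, and let $\iota\colon|Z|\to X$ be the inclusion. Subdivide $|Z|$ into finitely many embedded rational polytopes, and orient its facets, that is, its $d$-cells. A facet $\sigma$ has a weight $m_\sigma\in\Z_{>0}$ and a tangent space $L_\sigma$. Let $\omega_\sigma$ be the positive generator of $\ext d(N\cap L_\sigma)$, and let $v_\sigma>0$ be the volume of $\sigma$, normalized so that $N\cap L_\sigma$ has covolume one. Integration of constant forms shows that a real cycle $\gamma=\sum\gamma_\sigma\sigma$ has class
\begin{equation}\label{eq:class}
\iota_*\gamma=\sum_\sigma\gamma_\sigma v_\sigma\omega_\sigma\in\ext dV.
\end{equation}

The balancing condition says that $\sum m_\sigma\,\sigma\otimes\omega_\sigma$ is a cycle with coefficients in $\ext dN$. Equivalently,
\[
Z_\alpha=\sum_\sigma m_\sigma\ip{\alpha,\omega_\sigma}\,\sigma
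\]
is a real cycle for every $\alpha\in\ext dV$. The tropical homology class of $Z$ in $H_{d,d}(X)=\ext d\Lambda\otimes\ext dN$ is therefore the operator
\[
A_Z=\sum_\sigma m_\sigma v_\sigma\,\omega_\sigma\otimes\omega_\sigma,
\qquad A_Z\alpha=\iota_*Z_\alpha.
\]
It is self-adjoint and positive semidefinite, and its image is the span of the $\omega_\sigma$. Let $r(Z)$ be its rank, so that $Z$ is spanning exactly when $r(Z)=\binom gd$.

\begin{lemma}\label{lem:class}
The following hold.
\begin{enumerate}
\item $A_Z$ maps $\ext dN^*$ into $\ext d\Lambda$. In particular, it preserves $\ext d\Lambda$.
\item $(\Theta^d\cdot Z)_X=d!\,\tr A_Z$.
\item $A_Z=\id$ if and only if $\Theta$ is principal and $(g-d)!\,Z\equiv_{\hom}[\Theta]^{g-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\ext dN^*$ the cycle $Z_\alpha$ is integral. Since $\Lambda\subseteq N^*$, this proves (i).

Choose dual bases $(\lambda_i)$ of $\Lambda$ and $(\lambda_i^*)$ of $\Lambda^*$, and write $\lambda_I,\lambda_I^*$ for their exterior products. We have $c_1(\Theta)=\sum\lambda_i^*\otimes\lambda_i$. Cup and cap products on $X$ are exterior and interior products in each tensor factor, and intersection with $\Theta$ is cap product with $c_1(\Theta)$; see \cite[Secs.~3 and~6]{GS23}. Hence $c_1(\Theta)^k=k!\sum_{|I|=k}\lambda_I^*\otimes\lambda_I$, and
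\[
(\Theta^d\cdot Z)_X=d!\sum_\sigma m_\sigma v_\sigma\sum_{|I|=d}\ip{\lambda_I^*,\omega_\sigma}\ip{\lambda_I,\omega_\sigma}=d!\sum_\sigma m_\sigma v_\sigma|\omega_\sigma|^2.
\]
This is (ii). If $\Theta$ is principal, the same rules show that $[\Theta]^{g-d}$ has class
\[
(g-d)!\sum_{|I|=d}\lambda_I\otimes\lambda_I^*=(g-d)!\,\id.
\]
It remains to see that $A_Z=\id$ forces $\Theta$ to be principal. By (i) it gives $\ext dN^*=\ext d\Lambda$. The index of $\ext d\Lambda$ in $\ext dN^*$ is a positive power of $[N^*:\Lambda]$, so $N^*=\Lambda$.
\end{proof}

\subsection{The top homology lattice}
For $\gamma,\gamma'\in H_d(|Z|,\R)$, set
\begin{equation}\label{eq:QZ}
Q_Z(\gamma,\gamma')=\sum_\sigma\frac{v_\sigma}{m_\sigma}\gamma_\sigma\gamma'_\sigma.
\end{equation}
This does not depend on the subdivision. By \eqref{eq:class},
\begin{equation}\label{eq:adjoint}
Q_Z(Z_\alpha,\gamma)=\ip{\alpha,\iota_*\gamma}.
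\end{equation}

\section{Normal subtori and the main theorem}\label{sec:main}

\subsection{Normal subtori}
The orthogonal complement of a facet is rational with respect to $\Lambda$, so it defines a real subtorus of $X$. This subtorus is usually not a tropical cycle, but we can still count its intersections with $|Z|$ by a topological degree.

\begin{lemma}\label{lem:normal}
Let $\sigma$ be a facet of $Z$ such that $A_Z\omega_\sigma=\omega_\sigma$. Then $m_\sigma=1$, and the class $\iota^*\omega_\sigma\in H^d(|Z|,\Z)$ is represented by the cochain that is $1$ on $\sigma$ and $0$ on the other facets. In particular,
\begin{equation}\label{eq:coefficient}
\gamma_\sigma=\ip{\iota_*\gamma,\omega_\sigma}\qquad\text{for all }\gamma\in H_d(|Z|,\R).
\end{equation}
\end{lemma}

\begin{proof}
Choose a positively oriented basis $\xi_1,\dots,\xi_d$ of $L_\sigma\cap\Lambda^*$, and put $\eta=\xi_1\wedge\dots\wedge\xi_d$. Then $\omega_\sigma=j\eta$ with $j\in\Z_{>0}$. Consider
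\[
\pi\colon X\to\R^d/\Z^d,\qquad x\mapsto(\ip{x,\xi_1},\dots,\ip{x,\xi_d}).
\]
It pulls the orientation class back to $\eta$. Its restriction to a facet $\tau$ has rank $d$ exactly when $\ip{\omega_\tau,\eta}\ne0$, and the sign of this number is then the local degree. In particular, $\pi(\sigma)$ has nonempty interior.

Choose a general point $y\in\pi(\sigma)$. The set $\pi^{-1}(y)\cap|Z|$ is finite, and each of its points $p$ lies in the interior of a facet $\tau(p)$ on which $\pi$ has rank $d$. The degree of $\pi$ on the real cycle $Z_\eta$ is $\ip{A_Z\eta,\eta}=|\eta|^2$. Computing it at $y$ gives
\[
|\eta|^2=\sum_p m_{\tau(p)}\bigl|\ip{\omega_{\tau(p)},\eta}\bigr|.
\]
Every term is positive, and a point of $\sigma$ contributes $m_\sigma j|\eta|^2$. Hence $m_\sigma=j=1$, and there is only one point $p$.

Thus $\iota^*\omega_\sigma=\iota^*\eta$ is the pullback of the local orientation class at $y$. Near the unique preimage $p\in\sigma$, the map $\pi\circ\iota$ is an orientation-preserving homeomorphism. This proves the assertion about the cochain, and evaluation on $\gamma$ gives \eqref{eq:coefficient}.
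\end{proof}

\subsection{Proof of the main theorem}
The inequality below is the familiar trace bound; compare \cite{Deb94} for curves on complex abelian varieties. The new part is its equality case.

\begin{prop}\label{prop:rank}
Every effective tropical $d$-cycle satisfies $(\Theta^d\cdot Z)_X\ge d!\,r(Z)$. Equality holds if and only if $A_Z$ is an orthogonal projection. This happens if and only if all weights equal $1$ and $\iota_*$ embeds $(H_d(|Z|,\Z),Q_Z)$ isometrically in $\ext d\Lambda$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:class}(i), the characteristic polynomial of $A_Z$ is integral. Its $r(Z)$ nonzero roots are positive, so their product is a positive integer. The inequality of arithmetic and geometric means gives $\tr A_Z\ge r(Z)$, with equality exactly when all these roots equal $1$. Lemma~\ref{lem:class}(ii) now gives the first two assertions.

Suppose that $A_Z$ is a projection. It fixes every $\omega_\sigma$, so Lemma~\ref{lem:normal} applies to every facet. Hence all weights equal $1$, and \eqref{eq:coefficient} says that $\gamma=Z_{\iota_*\gamma}$. By \eqref{eq:adjoint}, we get $Q_Z(\gamma,\gamma')=\ip{\iota_*\gamma,\iota_*\gamma'}$.

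Conversely, if $\iota_*$ is isometric, then
\[
\ip{A_Z\alpha,A_Z\beta}=Q_Z(Z_\alpha,Z_\beta)=\ip{\alpha,A_Z\beta}
\]
for all $\alpha,\beta$. Hence $A_Z^2=A_Z$.
\end{proof}

\begin{thm}\label{thm:main}
Each of the conditions \textup{(i)--(iii)} of Theorem~\ref{A} is equivalent to $A_Z=\id$. If they hold, then $\iota^*\colon H^d(X,\Z)\to H^d(|Z|,\Z)$ is an isomorphism.
\end{thm}

\begin{proof}
For (ii) this is Lemma~\ref{lem:class}(iii). By Proposition~\ref{prop:rank}, condition (i) says that $A_Z$ is a projection of full rank, that is, the identity.

If $A_Z=\id$, then all weights equal $1$ and $\iota_*$ is isometric. It is surjective because each $\alpha\in\ext d\Lambda$ is the class of the integral cycle $Z_\alpha$. Thus (iii) holds. Conversely, (iii) implies that $A_Z$ is a projection, and \eqref{eq:class} shows that $Z$ is spanning.

Finally, $\iota^*$ is surjective by Lemma~\ref{lem:normal}. It is injective because $\iota_*$ is surjective and $H^d(X,\Z)$ is dual to $H_d(X,\Z)$.
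\end{proof}

\begin{corollary}\label{cor:curves}
If $C$ is an effective $1$-cycle with $A_C=\id$, then $(X,\Theta)$ is the Jacobian of the metric graph obtained by joining the connected components of $|C|$ at one point.
\end{corollary}

\begin{proof}
Joining the components does not change the Euclidean lattice $H_1(|C|,\Z)$, which is isometric to $\Lambda$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Surfaces of minimal class on fourfolds}\label{sec:ran}

In this section $g=4$, and $Z$ is an effective $2$-cycle with $A_Z=\id$. Thus $N=\Lambda^*$ and all weights equal $1$. We will write each $x\in X$ continuously as a sum of four points, and show that these points sweep out a curve of minimal class. On a Jacobian this is the tropical Jacobi inversion of \cite{MZ08}.

Orient $V$, so that $\ext4N$ and $\ext4\Lambda$ are each identified with $\Z$. The exterior product gives mutually dual symmetric unimodular forms $[\cdot,\cdot]_N$ on $\ext2N$ and $[\cdot,\cdot]_\Lambda$ on $\ext2\Lambda$.

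Let $\mu\colon|Z|\times|Z|\to X$ be the addition map. Triangulate $X$ so that the image of each product of two cells is a subcomplex. We call the open $4$-simplices \emph{chambers} and the open $3$-simplices \emph{walls}. Over a chamber, $\mu$ is a trivial finite covering. Its \emph{sheets} are affine maps $x\mapsto(z(x),x-z(x))\in\sigma\times\tau$ with $V=L_\sigma\oplus L_\tau$. We name a sheet by its first component $z$. The differential $dz$ is the projection onto $L_\sigma$ along $L_\tau$.

\subsection{The six sheets}
The first paragraph of the next proof adapts Ran's rank argument \cite{Ran81}; see also \cite[Thm.~3.1]{Deb95}.

\begin{lemma}\label{lem:frame}
For each chamber there is a basis $u_1,\dots,u_4$ of $N$, unique up to order and signs, with the following property. Let $\lambda_1,\dots,\lambda_4$ be the dual basis of $\Lambda$, and put $P_a=u_a\otimes\lambda_a$. There are exactly six sheets $z_{ab}=z_{ba}$, and for $\{a,b,c,d\}=\{1,2,3,4\}$ they satisfy
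\[
dz_{ab}=P_a+P_b,\qquad z_{ab}(x)+z_{cd}(x)=x.
\]
\end{lemma}

\begin{proof}
Suppose there are $s$ sheets. Let $\omega_i,\omega_i'$ be the primitive tangent bivectors of the two facets of the $i$-th sheet, with signs chosen so that $[\omega_i,\omega_i']_N>0$. The degree of $\mu$ on $Z_\alpha\times Z_\beta$ is $[\alpha,\beta]_\Lambda$. Computing it over the chamber gives $[\alpha,\beta]_\Lambda=\sum_i\ip{\alpha,\omega_i}\ip{\beta,\omega_i'}$. By duality, this means that
\[
\omega=\sum_{i=1}^s[\omega,\omega_i']_N\,\omega_i\qquad\text{for all }\omega\in\ext2N.
\]
Hence the $\omega_i$ generate $\ext2N$, and $s\ge6$. Taking traces gives $\sum_i[\omega_i,\omega_i']_N=6$, so $s=6$. Therefore the $\omega_i$ form a basis, and $[\omega_j,\omega_i']_N=\delta_{ij}$.

The involution $z\mapsto x-z$ permutes the sheets without fixed points. So the $\omega_i$ fall into three pairs, which are isotropic bases of three mutually orthogonal hyperbolic planes. The first pair gives a decomposition $N=N_1\oplus N_2$ into lattices of rank two. The orthogonal complement of this pair is $N_1\otimes N_2$, whose isotropic vectors are the pure tensors. The second pair is therefore $u_1\wedge u_3$, $u_2\wedge u_4$, with $u_1,u_2\in N_1$ and $u_3,u_4\in N_2$. Its product is $\pm1$, so the $u_a$ form a basis of $N$. The only primitive isotropic vectors orthogonal to both pairs are $\pm u_1\wedge u_4$ and $\pm u_2\wedge u_3$.

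Thus the six tangent planes are the coordinate planes of this basis, which gives the formulas. The lines $\R u_a$ are the nonzero pairwise intersections of these planes, which gives uniqueness.
\end{proof}

On a chamber, put $q_a=z_{ab}+z_{ac}+z_{ad}-x$, so that $dq_a=2P_a$. A \emph{splitting} over the chamber is a quadruple of affine maps $p_a$ to $X$ such that
\[
p_a+p_b=z_{ab}\qquad\text{for all }a\ne b.
\]
These equations imply $2p_a=q_a$, and hence $dp_a=P_a$. Conversely, any affine map $p_1$ with $2p_1=q_1$ extends to a splitting by $p_b=z_{1b}-p_1$. For example, $p_2+p_3=x-z_{14}=z_{23}$. Thus the splittings over a chamber form a torsor under the $2$-torsion group $X[2]$, acting by simultaneous translation.

\subsection{Crossing a wall}
All the affine maps above extend to the closure of their chamber.

\begin{lemma}\label{lem:wall}
Let $F$ be a wall, and use primes for the data on its second side. Distinct sheets on the same side have distinct restrictions to $F$. There is a unique numbering of the $u_a'$ such that $z_{ab}=z'_{ab}$ on $F$ for all $a\ne b$. For every splitting $(p_a)$ there is a unique splitting $(p_a')$ such that $p_a=p_a'$ on $F$.
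\end{lemma}

\begin{proof}
The differentials of two sheets on the same side differ by an operator of rank at least two. Such an operator cannot vanish on the tangent hyperplane of $F$, which proves the first assertion.

The chain $\sum_{\sigma,\tau}[\omega_\sigma,\omega_\tau]_N\,\sigma\times\tau$ is a cycle, because it is a linear combination of the $Z_\alpha\times Z_\beta$. The map $\mu$ has finite fibers on its support, so it has a local degree at every point of that support. At a point over $F$, we may compute this degree from either side, and each sheet converging to the point contributes $1$. Hence the two sets of six sheets have the same restrictions to $F$. This gives a unique matching between them, which commutes with $z\mapsto x-z$.

View the sheets as the edges of a tetrahedron. The permutations of the edges that commute with passage to the opposite edge form a group of order $48$, namely $S_4\times\Z/2$. After renumbering, we therefore have on $F$ either $z_{ab}=z'_{ab}$ for all $a,b$, or $z_{ab}=x-z'_{ab}$ for all $a,b$. In the second case $q_1+q_1'=x$ on $F$. This is impossible, since $2P_1+2P_1'$ has rank at most two and $\dim F=3$.

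So the first case holds. Then $q_1=q_1'$ on $F$, and exactly one choice of $p_1'$ agrees with $p_1$ there. The other $p_a'$ then agree with the $p_a$ as well.
\end{proof}

We will use the following family of cycles twice. Fix a chamber, let $\sigma$ be the facet containing the image of $z_{12}$, and put $\alpha=\lambda_3\wedge\lambda_4$. Since $\ip{\alpha,\omega_\tau}=\pm[\omega_\sigma,\omega_\tau]_N$, the integral cycle $Z_\alpha$ is supported on the facets transverse to $\sigma$. For a general point $z\in\sigma$, set
\begin{equation}\label{eq:Y}
Y=z+|Z_\alpha|.
\end{equation}
This polyhedron carries the class $\lambda_3\wedge\lambda_4$. Subdivide $\sigma\times|Z_\alpha|$ by the preimages of the simplices of $X$. As $z$ is general, the $k$-cells of $Y$ are slices of $(k+2)$-cells of this subdivision. Thus each $2$-cell of $Y$ lies in a chamber and belongs to a sheet $z_{ab}$ over it. For this sheet,
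\begin{equation}\label{eq:constant}
\R u_a+\R u_b=L_\sigma,\qquad\text{and }p_a,p_b\text{ are constant on the $2$-cell}.
\end{equation}
The second statement holds because the cell has tangent plane $\R u_c+\R u_d$. If two $2$-cells share a $1$-cell, then their sheets agree along a wall, so they are matched by Lemma~\ref{lem:wall}.

\begin{lemma}\label{lem:global}
One can choose splittings over all chambers that agree across every wall.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wall}, the splittings form a principal $X[2]$-covering of the union of the chambers and walls. We show that it is trivial.

\step{i} Let $G$ be a $2$-simplex. In an adjacent chamber, choose $a$ such that $P_a$ is nonzero on the tangent plane of $G$. Continue a splitting once around $G$. The map $p_a$ keeps its restriction to $G$ at every wall, and it returns as $p_b+h$, where $h\in X[2]$ is the monodromy. Comparing differentials along $G$ gives $b=a$, and hence $h=0$. The covering therefore extends to $X$. Let $\xi\in H^1(X,X[2])=\operatorname{Hom}(\Lambda,X[2])$ be its class.

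\step{ii} Consider $Y$ as in \eqref{eq:Y}. To a splitting over a $2$-cell with sheet $z_{ab}$, assign the unordered pair $\{p_a,p_b\}$ of points of $X$. By \eqref{eq:constant} and Lemma~\ref{lem:wall}, this defines a locally constant function on the part of the covering that lies over $Y$ minus its vertices.

This function separates the points of each fiber. Indeed, if a nonzero $h\in X[2]$ preserved the pair, then $q_a=q_b$. On the given sheet, $q_a-q_b$ is an affine function of $z$ alone, and its differential $2(P_a-P_b)$ is injective on $L_\sigma$. So it does not vanish for general $z$.

Hence the covering is trivial over $Y$ minus its vertices. Let $\widehat Y$ be obtained from $Y$ by replacing each vertex with one vertex for each component of its link. The covering is trivial over $\widehat Y$, and the cycle $z+Z_\alpha$ lifts to $\widehat Y$. The projection formula gives $\xi\cap(\lambda_3\wedge\lambda_4)=0$, that is, $\xi(\lambda_3)=\xi(\lambda_4)=0$. Starting from $z_{34}$ instead gives $\xi(\lambda_1)=\xi(\lambda_2)=0$. Thus $\xi=0$.
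\end{proof}

\subsection{Construction of the curve}

\begin{thm}\label{thm:ran}
An effective $2$-cycle $Z$ on a polarized tropical abelian fourfold satisfies $A_Z=\id$ if and only if $2Z=C\star C$ for an effective $1$-cycle $C$ with $A_C=\id$. In this case the fourfold is a tropical Jacobian variety.
\end{thm}

\begin{proof}
Let $C$ be an effective $1$-cycle whose edges have weights $m_e$, primitive directions $u_e$ and lattice lengths $\ell_e$. Then $\frac12C\star C$ is the effective cycle $\sum_{e<f}m_em_f\,(e+f)\otimes(u_e\wedge u_f)$. By the Cauchy--Binet formula its class is $\ext2A_C$. This proves one implication, and the last assertion follows from Corollary~\ref{cor:curves}.

Now assume $A_Z=\id$, and fix splittings as in Lemma~\ref{lem:global}.

\step{i} Each $p_a$ maps its closed chamber onto a segment of direction $u_a$. The union of these segments is a finite graph $G\subset X$. Subdivide it into embedded straight edges so that every such segment is a union of edges. Orient each edge $e$, and let $u_e$ and $\ell_e$ be its primitive direction and lattice length.

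Let $t_e\colon G\to\R/\Z$ increase linearly from $0$ to $1$ along $e$ and vanish elsewhere. The functions $\sum_a t_e\circ p_a$ agree across walls. Any two closed chambers through a point are connected by closed walls through that point, so these functions define a continuous map
\[
\phi_e\colon X\to\R/\Z.
\]
Its class $h_e\in H^1(X,\Z)=N$ is the average of its gradient over $X$. Almost everywhere this gradient is $\lambda_a/\ell_e$ if $p_a(x)\in e$, with the sign chosen so that $u_a=u_e$, and it is zero if there is no such $a$. Since $\sum_aP_a=\id$, we obtain
\begin{equation}\label{eq:he}
\ip{h_e,u_e}>0,\qquad\sum_e\ell_e\,u_e\otimes h_e=\id.
\end{equation}

For a vertex $v$ and an edge $e\ni v$, let $\varepsilon_{v,e}$ be $1$ if $e$ points out of $v$ and $-1$ otherwise. The function $\sum_{e\ni v}\varepsilon_{v,e}t_e$ lifts to a continuous real function on $G$. Summing this lift over the $p_a$ shows that $\sum_{e\ni v}\varepsilon_{v,e}\phi_e$ lifts to a continuous real function on $X$. Therefore
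\begin{equation}\label{eq:balance}
\sum_{e\ni v}\varepsilon_{v,e}h_e=0.
\end{equation}

\step{ii} We show that $h_e$ is parallel to $u_e$. Choose a chamber in which $u_1=u_e$, and form $Y$ from its sheet $z_{12}$ as in \eqref{eq:Y}. Then $u_e\in L_\sigma$. On a $2$-cell of $Y$ with sheet $z_{ab}$, the maps $p_a,p_b$ are constant by \eqref{eq:constant}. The maps $p_c,p_d$ move in directions outside $L_\sigma$, so they never meet the interior of $e$. Thus $\phi_e$ is locally constant on $Y$.

It follows that $h_e\cap(\lambda_3\wedge\lambda_4)=0$, so $h_e$ is orthogonal to $\lambda_3$ and $\lambda_4$. Using $z_{13}$ instead shows that it is orthogonal to $\lambda_2$. Together with \eqref{eq:he}, this gives $h_e=m_eu_e$ with $m_e\in\Z_{>0}$.

\step{iii} By \eqref{eq:balance}, the weights $m_e$ make $G$ an effective tropical $1$-cycle $C$. By \eqref{eq:he}, we have $A_C=\id$. Put $Z'=\frac12C\star C$. Since $Z$ is spanning, each of its facets is transverse to another one. So a general point of $|Z|$ has the form $z_{ab}(x)=p_a(x)+p_b(x)$, and $|Z|\subseteq|Z'|$. All weights of $Z$ equal $1$, so $Z'-Z$ is effective. Its class is zero, and hence $Z'=Z$.
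\end{proof}

\section{Cubical cycles}\label{sec:cubical}

\subsection{Definition and a lattice invariant}
Let $E$ be a finite set and $\Lambda\subseteq\Z^E$ a sublattice of rank $g$. For $\ell\in\R_{>0}^E$, the inner product $\sum_e\ell_ex_ey_e$ on $\Lambda$ defines a principally polarized tropical abelian variety $X_\ell$. Let $u_e\in N=\Lambda^*$ be the $e$-th coordinate function, so that $\sum_e\ell_e\,u_e\otimes u_e=\id$. For $S\subseteq E$, put $u_S=\bigwedge_{e\in S}u_e$, using a fixed order on $E$.

\begin{defi}\label{def:cubical}
A \emph{cubical $d$-cycle} for $\Lambda$ is a choice of one unit cube
\[
\square_S=c_S+[0,1]^S\ \text{ in }\R^E/\Lambda,\qquad c_S\in\Z^E/\Lambda,
\]
for each $d$-element set $S$ with $u_S\ne0$, such that $\sum_S\square_S\otimes u_S$ is a cycle with coefficients in $\ext dN$.
\end{defi}

Orthogonal projection induces a map $\R^E/\Lambda\to X_\ell$, and sends the $e$-th basis vector to $\ell_eu_e$. The image of a cubical cycle is an effective tropical cycle, which we also call cubical. By the Cauchy--Binet formula its class is
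\[
\sum_S\Bigl(\prod_{e\in S}\ell_e\Bigr)u_S\otimes u_S=\id,
\]
so it has minimal class. For $\Lambda=H_1(\Gamma,\Z)$, the sums of $d$ edges of $\Gamma$ form a cubical cycle with image $W_d$.

We recognize non-Jacobians by the conorms of Conway--Sloane \cite{CS92}.

\begin{lemma}\label{lem:conorm}
Suppose that every class of $\Lambda/2\Lambda$ contains a vector with entries in $\{0,\pm1\}$. Then the set of nonzero classes $u_e\bmod 2N$ depends only on the Euclidean lattice $\Lambda$.
\end{lemma}

\begin{proof}
The least squared norm in $x+2\Lambda$ is $\frac12\sum_e\ell_e\bigl(1-(-1)^{x_e}\bigr)$. The set in question consists of the nontrivial characters in the Fourier expansion of this function on $\Lambda/2\Lambda$.
\end{proof}

The hypothesis holds for the cycle lattice of a graph, by Eulerian orientations. It also holds for the lattice of coboundaries, by taking coboundaries of $\{0,1\}$-valued functions.

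\subsection{An exceptional surface}
Let $E$ be the set of the ten partitions of $\{1,\dots,6\}$ into two triples. Identify $\Z^E$ with the group of integer functions $x$ on triples such that $x(T^c)=-x(T)$. The basis vector $\mathbf e_T=-\mathbf e_{T^c}$ takes the value $1$ at $T$ and $-1$ at $T^c$, and $u_T(x)=x(T)$. Put
\begin{equation}\label{eq:R10}
\Lambda=\Bigl\{x\in\Z^E:\sum_{i\ne j,k}x(ijk)=0\ \text{ for all }j\ne k\Bigr\}.
\end{equation}
The coordinates $x_{ab}=x(ab6)$ identify $E$ with the edge set of $K_5$. The equations with $k=6$ read $\sum_bx_{ab}=0$ at each vertex $a$. For $j,k\le5$, the equation in \eqref{eq:R10} is half of the sum of the vertex equations at $j,k$ minus those at the other three vertices. So $\Lambda$ is the kernel of the unsigned incidence matrix of $K_5$, and has rank five.

\begin{thm}\label{thm:fano}
The lattice \eqref{eq:R10} has a cubical $2$-cycle. For every $\ell\in\R^{E}_{>0}$, the fivefold $X_\ell$ contains an effective surface of minimal class and is not a tropical Jacobian variety.
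\end{thm}

\begin{proof}
\step{i} For distinct $i,n,j,k,l$, the vector $\mathbf e_{ijk}-\mathbf e_{njk}-\mathbf e_{ijl}+\mathbf e_{njl}$ lies in $\Lambda$. Indeed, by symmetry we may take $j=6$, and then it is a quadrilateral of $K_5$ with alternating signs. Hence the class of $\mathbf e_{ijk}-\mathbf e_{njk}$ modulo $\Lambda$ depends only on $i$ and $n$. These classes satisfy the cocycle relation, as one sees by choosing $j,k$ outside three given indices. So there are points $y_i,y_{jk}\in\Z^E/\Lambda$ with
\[
y_i-y_{jk}=\mathbf e_{ijk}\qquad\text{for all distinct }i,j,k.
\]

For each unordered pair of disjoint pairs $\{j,k\},\{l,m\}$, with remaining indices $i,n$, take the square at $y_{jk}$ with sides $\mathbf e_{ijk}$ and $\mathbf e_{njk}$. Since $\mathbf e_{njk}=-\mathbf e_{ilm}$, its vertices are $y_{jk},y_i,y_{lm},y_n$. These $45$ squares correspond bijectively to the pairs of elements of $E$. The edge from $y_{jk}$ to $y_i$ lies on three of them, one for each $n\notin\{i,j,k\}$. They are balanced along this edge because $\sum_nu_{njk}=-u_{ijk}$. Thus they form a cubical $2$-cycle.

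\step{ii} The graph $K_5$ contains $15$ quadrilaterals and $15$ pairs of triangles sharing exactly one vertex. These subgraphs and $K_5$ itself have Euler tours of even length. Alternating signs along the tours give $31$ vectors of $\Lambda$ with entries in $\{0,\pm1\}$, one in each nonzero class of $\Lambda/2\Lambda$. So Lemma~\ref{lem:conorm} applies. The ten classes $u_e\bmod 2N$ are distinct and nonzero, and all of them are odd on the vector given by $K_5$.

Suppose that $X_\ell\cong\Jac(\Gamma)$. By Lemma~\ref{lem:conorm}, the edges of $\Gamma$ give the same ten nonzero classes. An edge whose class is zero, or equals that of another edge, is not a loop. Contracting it changes neither $H_1(\Gamma,\Z)$ nor the other coordinate functions. Repeating this gives a connected graph of genus five with ten edges of distinct nonzero classes, and hence with six vertices. Some cycle is odd on every edge, so all valences are even. A vertex of valence two would give two edges of the same class. Hence the valences add up to at least $24$, whereas their sum is $20$. This is a contradiction.
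\end{proof}

\begin{remark}
The matroid of the $u_e$ is $R_{10}$, which Gwena \cite{Gwe05} attached to the Segre cubic. The construction is modeled on the Fano surface of that cubic, which consists of six quintic del Pezzo surfaces and fifteen planes \cite[Sec.~4]{Dol15}. These correspond to the vertices $y_i$ and $y_{jk}$.
\end{remark}

\subsection{The conjecture for cubical cycles}
We use three facts from matroid theory; see \cite{Oxl11}. By Tutte's theorem, a regular matroid is cographic unless it has a minor $M(K_5)$ or $M(K_{3,3})$. The row lattice of a totally unimodular representation is determined by the matroid up to signs of coordinates. By Whitney's theorem, a graph without isolated vertices that has the cycle matroid of $K_4$ with one subdivided edge is itself such a graph. The reduction to excluded minors follows the strategy used for algebraic curve classes by Engel--de Gaay Fortman--Schreieder \cite{EGFS25}.

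\begin{thm}\label{thm:cubical}
Suppose that $\Lambda\subseteq\Z^E$ has rank $g$ and a cubical $d$-cycle, where $1\le d\le g-2$ and $(g,d)\ne(5,2)$. Then every $X_\ell$ is a tropical Jacobian variety.
\end{thm}

\begin{proof}
Let $\mathcal M$ be the matroid of the vectors $u_e$.

\step{i} We pass to minors, allowing any $1\le d\le g$ in this step. All weights equal $1$ by Proposition~\ref{prop:rank}. Hence every nonzero $u_S$ with $|S|=d$ is primitive, and so is every nonzero $u_e$.

For such an $e$, both hypersurfaces $\{x_e\in\Z\}$ and $\{x_e\in\frac12+\Z\}$ of $\R^E/\Lambda$ are copies of $\R^{E\setminus e}/(\Lambda\cap\ker u_e)$. Reducing the coefficients to $\ext d(N/\Z u_e)$ gives a cubical $d$-cycle in the first. Slicing gives a cubical $(d-1)$-cycle in the second. Thus the contraction $\mathcal M/e$ has cubical cycles of dimensions $d$ and $d-1$. By induction on the rank, every independent set of the $u_e$ generates a saturated sublattice of $N$. So $\Lambda$ is the row lattice of a totally unimodular matrix, and $\mathcal M$ is regular.

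If $e$ is not a coloop, then forgetting the $e$-th coordinate gives a cubical $d$-cycle for the deletion $\mathcal M\setminus e$.

\step{ii} If $\mathcal M$ is cographic, then $\Lambda$ is the cycle lattice of an oriented graph, and we are done. Otherwise $\mathcal M$ has a minor $M(K_5)$, of rank four, or $M(K_{3,3})$, of rank five. We reach it by contracting non-loops and deleting non-coloops. Each contraction lowers either the dimension or the codimension of the cycle by one, as we choose.

For $M(K_5)$ we obtain a cubical cycle of dimension one if $g-d\ge3$, and of dimension two otherwise. For $M(K_{3,3})$ we obtain one of dimension one if $g-d\ge4$, and one of dimension three if $d\ge3$. One of these two inequalities holds, since $g\ge5$ and $(g,d)\ne(5,2)$. From now on, $\Lambda$ is the lattice of coboundaries of $K_5$ or $K_{3,3}$.

A cubical $1$-cycle is an oriented graph $\Gamma$ with edge set $E$. Its closed walks lie in $\Lambda$, and balancing gives $\Lambda\subseteq H_1(\Gamma,\Z)$. Thus $\Lambda=H_1(\Gamma,\Z)$ and the matroid is cographic, which excludes dimension one. A cubical $2$-cycle for $M(K_5)$ would make $X_\ell$ a Jacobian by Theorem~\ref{thm:ran}. Lemma~\ref{lem:conorm} would then make the simple binary matroid $M(K_5)$ cographic, which it is not.

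\step{iii} It remains to exclude a cubical $3$-cycle for $M(K_{3,3})$. For an edge $e$ of $K_{3,3}$, let $R_e$ be the quadrilateral disjoint from $e$. For $f\in R_e$, slice at $x_e,x_f\in\frac12+\Z$. This gives a graph $\Gamma_{ef}$ whose edge midpoints are the centers $m_{efa}$ of the cubes $\square_{\{e,f,a\}}$.

The graph $K_{3,3}/\{e,f\}$ is $K_4$ with one doubled edge, and $R_e\setminus f$ is a triangle avoiding the doubled edge. By duality and Whitney's theorem, $\Gamma_{ef}$ is $K_4$ with one subdivided edge, and $R_e\setminus f$ is the set of edges at one of its vertices. By balancing, the outgoing directions at this vertex run coherently around the triangle. They therefore orient $R_e$.

This orientation does not depend on $f$. To see this, let $\mathbf f_1,\dots,\mathbf f_4\in\Z^E$ be the coherently oriented edges of $R_e$, and let $\varepsilon_i=\pm1$ record the orientation obtained from $f_i$. For distinct $i,j,k$ we have
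\[
m_{ef_if_j}-m_{ef_if_k}=\tfrac12\varepsilon_i(\mathbf f_j-\mathbf f_k)\quad\text{in }\R^E/\Lambda.
\]
Summing cyclically gives
\[
\varepsilon_i(\mathbf f_j-\mathbf f_k)+\varepsilon_j(\mathbf f_k-\mathbf f_i)+\varepsilon_k(\mathbf f_i-\mathbf f_j)\in\Lambda.
\]
Removing three edges of $R_e$ does not disconnect $K_{3,3}$, so this coboundary is zero. Hence $\varepsilon_i=\varepsilon_j=\varepsilon_k$.

Now take a perfect matching $\{e,f,h\}$. The oriented quadrilateral $R_e$ traverses its opposite edges $f$ and $h$ in the same direction relative to the bipartition. Let $s_e=\pm1$ record this direction, and define $s_f,s_h$ in the same way. The vertices of $\Gamma_{ef}$ given by $R_e\setminus f$ and $R_f\setminus e$ are the two ends of $h$, so $s_e=-s_f$. Likewise $s_f=-s_h$ and $s_h=-s_e$. These three equations are contradictory.
\end{proof}

\end{document}
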